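\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\cC}{{\cal C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dbd}{i\partial\overline{\partial}}
\newcommand{\oep}{\overline{\epsilon}}

\begin{document}

\title{Cone singularities along a divisor and the tangential heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Suppose that a Fano manifold $X$ carries a K\"ahler-Einstein metric with cone angle $2\pi\beta<2\pi$ along a smooth anticanonical divisor $D$. Donaldson \cite{Don} showed that the angle can be deformed, provided that no nonzero holomorphic vector field is tangent to $D$. The foundation of his argument is a Schauder estimate on the product of a two-dimensional cone with Euclidean space. In this paper we give short proofs of the estimate and of the deformation theorem (Theorems 1 and 2 below), for all $\beta\in(0,1)$ and the full range of H\"older exponents. The only elliptic theory we assume is the textbook theory for nonsingular operators \cite{GT}, \cite{Kr}.

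The idea is as follows. Write the model equation as $\Delta_{x}u+\Delta_{y}u=\rho$, with $x$ in the cone and $y$ in the Euclidean factor, and smooth $u$ by the ordinary heat flow in $y$ alone. Then $\Delta_{y}$ turns into $\partial_{t}$, and for each fixed $y$ we have a heat equation on the cone, with time reversed. The maximum principle for this equation bounds the high $y$-derivatives of the smoothed function. A gradient estimate in the plane supplies one derivative in $x$, and an integration in $t$ finishes the proof.

Several proofs of the Schauder estimate are known. Donaldson expands the Green's function using Bessel functions, and Jeffres, Mazzeo and Rubinstein \cite{JMR} use the edge calculus. Guo and Song \cite{GS} solve Dirichlet problems on a sequence of shrinking balls, controlling the solutions by smoothing the metric and applying the Cheng-Yau estimate. Gui and Yin \cite{GY} start from expansions of harmonic functions. De Borbon and Edwards \cite{dBE} classify the homogeneous harmonic functions of degree at most two and run a Campanato iteration. These methods give further results which we do not consider. For Donaldson's estimate, however, we shall need no Green's function on the product, no separation of variables, no approximation of the metric and no iteration over scales. The deformation theorem has been reproved by Yao \cite{Yao} and by Tian and Zhu \cite{TZ} using energy functionals, and by Liu and Zhang \cite{LZ} using the conical K\"ahler-Ricci flow. The proofs in \cite{Yao} and \cite{TZ} produce weak solutions and then call on the regularity theorems of \cite{GP}, \cite{CW} or \cite{JMR} to return to Donaldson's H\"older spaces. We use none of these results.

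The closest precedent is \cite{GS}, where tangential estimates are also combined with a planar gradient estimate. Our Proposition 1 is a version of the latter, obtained from the same representation formula. Other ingredients come from the nonsingular theory. Brandt \cite{Br} derived Schauder estimates from the maximum principle, and Trudinger \cite{Tr} from bounds on the third derivatives of a mollification. Estimates for data which are H\"older continuous in only some variables go back to Fife \cite{Fi}, and Dong and Kim \cite{DK} prove such estimates by mollifying in those variables. Treating the Laplacian as a sum of two commuting operators is in the spirit of Da Prato and Grisvard \cite{DG}. The use of a barrier to keep a maximum away from the divisor is familiar from work of Jeffres \cite{Je}.

Section 2 proves the Schauder estimate, granted the planar estimate, which is proved in Section 3. In Section 4 we deduce the deformation theorem. There we keep Donaldson's plan, including his form of approximate solution, but shorten the route. A resolvent with a large parameter gives the Fredholm alternative and uniformity in $\beta$ together, without any theory of weak solutions. A standard cut-off argument deals with the kernel, without any estimate for derivatives of the metric.

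\section{The Schauder estimate}

Let $m\geq 3$ and $0<\beta<1$. We write points of $\bR^{m}=\bR^{2}\times\bR^{m-2}$ as $(x,y)$, with $x=re^{i\theta}$, and put $S=\{r=0\}$. The Laplacian of the cone metric $dr^{2}+\beta^{2}r^{2}d\theta^{2}+\sum dy_{i}^{2}$ is
$$ \Delta=\Delta_{x}+\Delta_{y},\qquad \Delta_{x}=\partial_{r}^{2}+r^{-1}\partial_{r}+(\beta r)^{-2}\partial_{\theta}^{2}. $$
Put $\nabla_{x}=(\partial_{r},(\beta r)^{-1}\partial_{\theta})$, $\nabla_{y}=(\partial_{y_{i}})$ and $\nabla=(\nabla_{x},\nabla_{y})$. These are treated as lists of scalar operators. Thus, up to constant factors, the components of $\nabla\nabla_{y}$ are
$$ \frac{\partial^{2}}{\partial y_{i}\partial y_{j}},\qquad \frac{\partial^{2}}{\partial r\,\partial y_{i}},\qquad \frac{1}{r}\frac{\partial^{2}}{\partial\theta\,\partial y_{i}}. $$
Functions are defined, and equations hold, on the complement of $S$. H\"older continuous functions are extended over $S$ by continuity. We write $|f|_{0}$ for the supremum norm, $[f]_{\alpha}$ for the H\"older seminorm defined by the Euclidean distance, and $[f]'_{\alpha}$ for the smaller seminorm which only compares points with the same $x$.

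Call an exponent $\alpha$ {\it admissible} if $0<\alpha<\min(1,\beta^{-1}-1)$. In Sections 2, 3 and 4.1 constants depend only on $m$, $\beta$, the exponents and the number of derivatives taken. The proofs show that, for fixed exponents, they are locally uniform in $\beta$.

\begin{thm}
Let $\alpha$ be admissible. Let $u$ be a bounded $C^{2}$ function on $\bR^{m}\setminus S$ such that $\rho=\Delta u$ is bounded, and is H\"older continuous on each set $\{r\geq r_{0}\}$, $r_{0}>0$. Then
$$ [\nabla\nabla_{y}u]_{\alpha}\leq C[\rho]'_{\alpha},\qquad |\nabla_{x}\nabla_{y}u|\leq C[\rho]'_{\alpha}\,r^{\alpha}. $$
\end{thm}

Donaldson states his estimate for the Green's operator $G$. For $\rho\in C^{\infty}_{c}(\bR^{m})$, the function $G\rho$ is the weak solution of $\Delta u=\rho$ in the completion $H$ of $C^{\infty}_{c}$ under the Dirichlet norm. It is smooth away from $S$, and it is bounded. Indeed $w=(1+r^{2}+|y|^{2})^{1-m/2}$ lies in $H$ and $-\Delta w=m(m-2)(1+r^{2}+|y|^{2})^{-1-m/2}$. So $-K\Delta w\geq|\rho|$ for large $K$, and testing against $(\pm G\rho-Kw)^{+}$ gives $|G\rho|\leq Kw$. Hence Theorem 1 contains Theorem 1 of \cite{Don}:

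\begin{cor}
If $\alpha$ is admissible then $[\nabla\nabla_{y}G\rho]_{\alpha}\leq C[\rho]_{\alpha}$ for all $\rho\in C^{\infty}_{c}(\bR^{m})$.
\end{cor}

The upper bound on $\alpha$ enters through the following fact about the two-dimensional cone.

\begin{prop}
Let $\gamma$ be admissible and let $v$ be a $C^{2}$ function on $\bR^{2}\setminus\{0\}$ with $v$ and $\Delta_{x}v$ bounded. Then $\nabla_{x}v$ tends to zero at the origin and, for every $\ell>0$,
$$ \ell\,|\nabla_{x}v|_{0}+\ell^{1+\gamma}[\nabla_{x}v]_{\gamma}\leq C\left(|v|_{0}+\ell^{2}|\Delta_{x}v|_{0}\right). $$
\end{prop}

We postpone this to Section 3 and prove Theorem 1. We may suppose that $[\rho]'_{\alpha}\leq 1$. For $t>0$ let
$$ U=e^{t\Delta_{y}}u,\qquad P=e^{t\Delta_{y}}\rho $$
be the convolutions in $y$ with the Gaussian heat kernel of $\bR^{m-2}$. Derivatives of this kernel have integral zero, so for $j\geq 1$
\begin{equation}\label{gauss}
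|\nabla_{y}^{j}U|\leq Ct^{-j/2}|u|_{0},\qquad |\nabla_{y}^{j}P|\leq Ct^{(\alpha-j)/2}.
\end{equation}
By the ordinary interior estimates, the derivatives of $u$ of order at most two are bounded on each set $\{r\geq r_{0}\}$. So they commute with the convolution, and since $\partial_{t}U=\Delta_{y}U$ we have
\begin{equation}\label{heat}
(\partial_{t}+\Delta_{x})U=P.
\end{equation}

\medskip
{\bf Step 1.} We claim that
\begin{equation}\label{tang}
|\nabla_{y}^{j}U|\leq Ct^{1+(\alpha-j)/2}\qquad\mbox{for } j\geq 3.
\end{equation}
Fix $y$, let $W(x,t)$ be a component of $\pm\nabla_{y}^{j}U$ and let $M(t)=Ct^{(\alpha-j)/2}$ be the bound for $\nabla_{y}^{j}P$ in (\ref{gauss}). The function
$$ b=r^{2}-\log r $$
is positive, tends to infinity as $r\rightarrow 0$ or $r\rightarrow\infty$, and has $\Delta_{x}b=4$. So for $\nu>0$ and $0<t_{0}<T$ the function
$$ \Phi=W-\int_{t}^{T}M(\tau)\,d\tau-\nu\big(b+5(T-t)\big) $$
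attains a maximum on $(\bR^{2}\setminus\{0\})\times[t_{0},T]$. By (\ref{heat}) we have $(\partial_{t}+\Delta_{x})\Phi\geq\nu$. At a maximum with $t<T$ both $\partial_{t}\Phi$ and $\Delta_{x}\Phi$ would be nonpositive, so the maximum occurs at $t=T$. Letting $\nu\rightarrow 0$ we get
$$ W(x,t_{0})\leq CT^{-j/2}|u|_{0}+\int_{t_{0}}^{T}M(\tau)\,d\tau. $$
Since $j\geq 3$ and $\alpha<1$ the integral converges as $T\rightarrow\infty$, and (\ref{tang}) follows.

\medskip
{\bf Step 2.} We have $\Delta_{x}\nabla_{y}^{j}U=\nabla_{y}^{j}P-\nabla_{y}^{j}\Delta_{y}U$, so (\ref{gauss}) and (\ref{tang}) show that $t\,\Delta_{x}\nabla_{y}^{j}U$ also obeys the bound (\ref{tang}). Fix an admissible $\gamma>\alpha$ and apply Proposition 1, with $\ell=\sqrt{t}$, on each slice $y={\rm constant}$. For $j\geq 3$ we obtain
\begin{equation}\label{mixed}
|\nabla\nabla_{y}^{j}U|\leq Ct^{(1+\alpha-j)/2},\qquad [\nabla_{x}\nabla_{y}^{j}U(\cdot,y,t)]_{\gamma}\leq Ct^{(1+\alpha-j-\gamma)/2}.
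\end{equation}
Now let
$$ V=\partial_{t}\nabla\nabla_{y}U=\nabla\nabla_{y}\Delta_{y}U, $$
whose components are sums of components of $\nabla\nabla_{y}^{3}U$. The case $j=3$ of (\ref{mixed}) gives $|V|\leq Ct^{\alpha/2-1}$, and controls the variation of $\nabla_{x}\nabla_{y}^{3}U$ in $x$. The case $j=4$ gives a Lipschitz constant $Ct^{\alpha/2-3/2}$ for $\nabla_{x}\nabla_{y}^{3}U$ in $y$, and for $\nabla_{y}^{4}U$ in all the variables. Hence, for points $p,q$ at distance $d$,
\begin{equation}\label{V}
|V(p,t)-V(q,t)|\leq Ct^{\alpha/2-1}\min\big(1,d/\sqrt{t}\big)^{\gamma}.
\end{equation}

\medskip
{\bf Step 3.} At a point outside $S$, the function $\nabla\nabla_{y}U$ tends to $\nabla\nabla_{y}u$ as $t\rightarrow 0$. It tends to zero as $t\rightarrow\infty$, because it equals $\nabla_{y}e^{t\Delta_{y}}\nabla u$ and $\nabla u$ is bounded for fixed $x$. So integrating (\ref{V}) gives
$$ |\nabla\nabla_{y}u(p)-\nabla\nabla_{y}u(q)|\leq C\int_{0}^{d^{2}}t^{\alpha/2-1}dt+Cd^{\gamma}\int_{d^{2}}^{\infty}t^{(\alpha-\gamma)/2-1}dt\leq Cd^{\alpha}. $$
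By Proposition 1 the $\nabla_{x}$ components of $V$ vanish on $S$. They are therefore bounded by the right hand side of (\ref{V}) with $d=r$, and the same integration gives $|\nabla_{x}\nabla_{y}u|\leq Cr^{\alpha}$. This proves Theorem 1.

\section{The gradient estimate on a two-dimensional cone}

Here we prove Proposition 1. After a dilation we can take $\ell=1$, and we normalise so that $|v|_{0}+|\Delta_{x}v|_{0}\leq 1$.

In the conformal co-ordinate $\zeta=r^{1/\beta}e^{i\theta}$ the Euclidean Laplacian of $v$ is $f=\beta^{2}|\zeta|^{2\beta-2}\Delta_{x}v$. The restriction of $f$ to the disc $|\zeta|<2$ is in $L^{p}$ for some $p>1$, so its logarithmic potential is bounded. The difference between $v$ and this potential is a bounded harmonic function on the punctured disc, and so extends harmonically over the origin. Put $a=\beta(1+\gamma)$. Admissibility of $\gamma$ gives $a<2\beta$ and $a<1$. By the first inequality $|f|\leq C|\zeta|^{a-2}$ on the disc. Differentiating the potential, we find that for $0<|\zeta|\leq 1$
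$$ |\partial_{\zeta}v|\leq C+C\int_{\bC}\frac{|w|^{a-2}}{|\zeta-w|}\,dA(w)\leq C|\zeta|^{a-1}. $$
Here the integral converges because $0<a<1$, and by scaling it is a multiple of $|\zeta|^{a-1}$. Since $|\nabla_{x}v|=2\beta^{-1}|\zeta|^{1-\beta}|\partial_{\zeta}v|$, we have shown that $|\nabla_{x}v|\leq Cr^{\gamma}$ for $r\leq 1$.

The rest is Euclidean. Given $p\neq 0$ put $d=\min(r(p),1)$. For a small constant $c$, the metric ball $B$ of radius $cd$ about $p$ is a flat disc. On the concentric disc $B'$ of half the radius, the interior gradient estimate for Poisson's equation (\cite{GT}, Theorem 3.9) gives
\begin{equation}\label{interior}
d\,|\nabla_{x}v|_{0,B'}+d^{1+\gamma}[\nabla_{x}v]_{\gamma,B'}\leq C\left({\rm osc}_{B}\,v+d^{2}\right).
\end{equation}
(We may use polar components, since the polar frame turns at a rate $O(d^{-1})$ on $B$.) When $d=1$ this bounds $\nabla_{x}v$, so
\begin{equation}\label{decay}
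|\nabla_{x}v|\leq C\min(r,1)^{\gamma}
\end{equation}
everywhere. It follows that ${\rm osc}_{B}\,v\leq Cd^{1+\gamma}$, and then (\ref{interior}) gives
$$ |\nabla_{x}v(p)-\nabla_{x}v(q)|\leq C|p-q|^{\gamma} $$
for $q\in B'$. If $q\notin B'$ then $\min(r,1)\leq C|p-q|$ at both $p$ and $q$, so the same inequality follows from (\ref{decay}). This proves Proposition 1.

\section{Application to K\"ahler-Einstein metrics}

\subsection{The resolvent in the flat model}

Take $m=2n\geq 4$, with holomorphic co-ordinates $\zeta=r^{1/\beta}e^{i\theta}$ on the cone and $\sigma=(\sigma_{1},\dots,\sigma_{n-1})$ on $\bR^{m-2}=\bC^{n-1}$. Following \cite{Don}, we express forms in the coframe
$$ \epsilon=dr+i\beta r\,d\theta=\beta|\zeta|^{\beta}\frac{d\zeta}{\zeta},\qquad d\sigma_{1},\dots,d\sigma_{n-1}. $$
Let $C^{,\alpha,\beta}$ be the space of bounded functions with $[f]_{\alpha}<\infty$, the seminorm being taken in the co-ordinates $(x,y)$. A $(1,0)$-form or $(1,1)$-form is of class $C^{,\alpha,\beta}$ if its coefficients are, and if the coefficients of $\epsilon$, respectively of $\epsilon\wedge d\overline{\sigma}_{a}$ and $d\sigma_{a}\wedge\oep$, vanish on $S$. The Banach space $\cC^{2,\alpha,\beta}$ consists of the real functions $u$, of class $C^{2}$ outside $S$, with $u$, $\partial u$ and $\dbd u$ in $C^{,\alpha,\beta}$. All exponents will be admissible. The coefficient of $i\epsilon\wedge\oep$ in $\dbd u$ is $\frac14\Delta_{x}u$, and the other coefficients are linear combinations of components of $\nabla\nabla_{y}u$.

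For $\lambda\geq 1$ put $\|f\|_{\lambda}=|f|_{0}+\lambda^{-\alpha}[f]_{\alpha}$, which is a submultiplicative norm on $C^{,\alpha,\beta}$. If $\eta$ is a Hermitian matrix of functions, write $\eta\cdot\dbd u$ for its pairing with the matrix of coefficients of $\dbd u$.

\begin{prop}
There are $\delta,C>0$, independent of $\lambda\geq 1$, such that if $\|\eta\|_{\lambda}\leq\delta$ then
$$ \Delta+\eta\cdot\dbd-\lambda^{2}:\cC^{2,\alpha,\beta}\rightarrow C^{,\alpha,\beta} $$
is an isomorphism, and the inverse image $u$ of $\rho$ satisfies
\begin{equation}\label{res}
\lambda^{2}\|u\|_{\lambda}+\lambda\|\nabla u\|_{\lambda}+\|\nabla\nabla_{y}u\|_{\lambda}+\|\Delta_{x}u\|_{\lambda}\leq C\|\rho\|_{\lambda}.
\end{equation}
In particular $\nabla\nabla_{y}u\in C^{,\alpha,\beta}$ for every $u\in\cC^{2,\alpha,\beta}$.
\end{prop}

A dilation reduces the proof to the case $\lambda=1$, and a Neumann series to the case $\eta=0$. Let $\|\rho\|_{1}\leq 1$. Solve $(\Delta-1)u=\rho$, with zero boundary values, on smooth relatively compact domains exhausting $\bR^{m}\setminus S$. The solutions are bounded by $|\rho|_{0}$, so a subsequence converges to a bounded solution on $\bR^{m}\setminus S$. Moreover {\it every} bounded solution has $|u|_{0}\leq|\rho|_{0}$. For at a maximum of $\pm u-\nu(b+|y|^{2})$ we have $\pm\Delta u\leq 2m\nu$, so $\pm u\leq|\rho|_{0}+2m\nu$ there, and we can let $\nu\rightarrow 0$. This gives uniqueness. Applied to the difference between $u$ and a translate in $y$, it also gives $[u]'_{\alpha}\leq[\rho]'_{\alpha}$.

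Theorem 1, applied to $\Delta u=\rho+u$, now bounds $[\nabla\nabla_{y}u]_{\alpha}$ and shows that $\nabla_{x}\nabla_{y}u$ vanishes on $S$. Interpolating between $|u|_{0}$ and $[\nabla_{y}^{2}u]_{\alpha}$ on the slices $x={\rm constant}$ bounds $\nabla_{y}u$ and $\nabla_{y}^{2}u$, and hence
$$ \Delta_{x}u=\rho+u-\Delta_{y}u. $$
By Proposition 1, $\nabla_{x}u$ is bounded, is $\alpha$-H\"older in $x$ and vanishes on $S$. Interpolating between $|\nabla_{x}u|_{0}$ and $[\nabla_{y}\nabla_{x}u]_{\alpha}$ bounds $\nabla_{y}\nabla_{x}u$. Thus $u$ and $\nabla_{y}u$ are Lipschitz and $\nabla_{x}u$ is Lipschitz in $y$. Finally the displayed formula bounds $[\Delta_{x}u]_{\alpha}$. This proves Proposition 2.

\subsection{Global linear theory}

Let $D$ be a smooth divisor in a compact complex manifold $X$ of dimension $n$, cut out by a section $s$ of a line bundle with a smooth Hermitian metric. A holomorphic chart $(\zeta,\sigma)$ is {\it adapted} if $D$ is given in it by $\zeta=0$. Fix a finite atlas of adapted charts and charts away from $D$, each extending to a slightly larger such chart. We define $C^{,\alpha,\beta}$ and $\cC^{2,\alpha,\beta}$ on $X$, and their norms, using the definitions above in the first kind of chart and ordinary H\"older norms of coefficients in the second.

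We need to know that changes of chart behave uniformly in $\beta$. Locally, a second adapted chart has $\zeta'=e^{w}\zeta$ with $w$ holomorphic, and
\begin{equation}\label{change}
x'=e^{\beta\,{\rm Re}\,w+i\,{\rm Im}\,w}x,\qquad \epsilon'=e^{\beta\,{\rm Re}\,w}(\epsilon+\beta r\,dw),\qquad d\zeta=\beta^{-1}r^{1/\beta-1}e^{i\theta}\epsilon.
\end{equation}
Smooth functions of $(\zeta,\sigma)$ are Lipschitz in $(x,y)$. The functions $r=|\zeta|^{\beta}$ and $r^{1/\beta-1}e^{i\theta}=|\zeta|^{1-\beta}e^{i\theta}$ are locally in $C^{,\alpha,\beta}$, vanish on $D$ and vary continuously with $\beta$ in the supremum norm. So the spaces do not depend on the atlas, and they contain the smooth functions and forms. Changes of chart and multiplication by smooth functions are bounded operations, locally uniformly in $\beta$ and, for the norms $\|\ \|_{\lambda}$, uniformly in $\lambda\geq 1$.

By a {\it cone metric} we mean a K\"ahler form $\omega$ on $X\setminus D$, of class $C^{,\alpha,\beta}$, whose matrix of coefficients $A$ is uniformly positive in each chart. Its Laplacian is $\Delta_{\omega}u={\rm tr}_{\omega}\,\dbd u=A^{-1}\cdot\dbd u$. Consider a family of cone metrics $\omega_{\beta}$, of angle $2\pi\beta$, defined for $\beta$ near $\beta_{0}$. We call it {\it controlled}, with exponent $\alpha$, if the matrices $A_{\beta}$ are bounded in $C^{,\alpha,\beta}$ and, as functions of the holomorphic co-ordinates, converge uniformly to $A_{\beta_{0}}$ as $\beta\rightarrow\beta_{0}$. By (\ref{change}) this too is independent of the atlas.

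\begin{prop}
For a controlled family there are $\lambda$ and $C$ such that, for all $\beta$ near $\beta_{0}$, the map $\Delta_{\omega_{\beta}}-\lambda^{2}:\cC^{2,\alpha,\beta}\rightarrow C^{,\alpha,\beta}$ has an inverse of norm at most $C$. The map $\Delta_{\omega_{\beta}}+\beta$ between the same spaces is Fredholm of index zero.
\end{prop}

Let $p\in D$. The matrix $A_{\beta_{0}}(p)$ is block diagonal. So after rescaling $\zeta$ and making a linear change in $\sigma$ we have $\Delta_{\omega_{\beta}}=\Delta+\eta_{\beta}\cdot\dbd$ with $\eta_{\beta_{0}}(p)=0$. Multiply $\eta_{\beta}$ by a cut-off function of small support, equal to $1$ on a neighbourhood $B_{p}$ of $p$. Then $|\eta_{\beta}|_{0}\leq\delta/2$ for $\beta$ near $\beta_{0}$, and hence $\|\eta_{\beta}\|_{\lambda}\leq\delta$ for all large $\lambda$. Proposition 2 gives an operator $R_{p}$, satisfying (\ref{res}), with $(\Delta_{\omega_{\beta}}-\lambda^{2})R_{p}\rho=\rho$ on $B_{p}$. For $p\notin D$ we get $B_{p}$ and $R_{p}$ by the same dilation and Neumann series, starting from the classical fact that the Euclidean operator $\Delta-1$ is an isomorphism from $C^{2,\alpha}(\bR^{m})$ to $C^{\alpha}(\bR^{m})$ (\cite{Kr}, Chapter 3).

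Take a smooth partition of unity $\chi_{p}$ subordinate to a finite cover by the $B_{p}$, and functions $\chi'_{p}\in C^{\infty}_{c}(B_{p})$ equal to $1$ on the support of $\chi_{p}$. Put $Q\rho=\sum\chi'_{p}R_{p}(\chi_{p}\rho)$. Then
$$ (\Delta_{\omega_{\beta}}-\lambda^{2})Q\rho=\rho+\sum[\Delta_{\omega_{\beta}},\chi'_{p}]\,R_{p}(\chi_{p}\rho). $$
The commutators are first order operators with coefficients bounded in $C^{,\alpha,\beta}$. By (\ref{res}), the sum on the right has $\|\ \|_{\lambda}$ norm at most $C\lambda^{-1}\|\rho\|_{\lambda}$. Fixing a large $\lambda$, we obtain a uniformly bounded right inverse.

If $\Delta_{\omega_{\beta}}u=\lambda^{2}u$, consider a maximum of $\pm u+\nu\log|s|^{2}$. It lies outside $D$, where $\Delta_{\omega_{\beta}}\log|s|^{2}$ is bounded, so $\pm u\leq C\nu$ at this point. Letting $\nu\rightarrow 0$ gives $u=0$. Thus the right inverse is an inverse. The last assertion follows because the inclusion $\cC^{2,\alpha,\beta}\rightarrow C^{,\alpha,\beta}$ factors through the Lipschitz functions, and so is compact.

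\subsection{Regularity along the divisor}

Now let $X$ be Fano and let $s$ be a section of $K_{X}^{-1}$. Choose the metric on $K_{X}^{-1}$ to have positive curvature form $\Omega$, and let $dV$ be the smooth volume form which this metric defines. A {\it $\cC^{2,\alpha,\beta}$ solution} of the K\"ahler-Einstein equation is a cone metric $\omega=\Omega+\dbd\phi$ with $\phi\in\cC^{2,\alpha,\beta}$ and
\begin{equation}\label{KE}
\omega^{n}=e^{-\beta\phi}|s|^{2\beta-2}\,dV.
\end{equation}
This is equation (18) of \cite{Don}. (The reference metric there includes a multiple of $\dbd|s|^{2\beta}$. We absorb this in $\phi$, since $|s|^{2\beta}\in\cC^{2,\alpha,\beta}$ by (\ref{model}) below.) Outside $D$, ordinary elliptic regularity shows that $\phi$ is smooth, and ${\rm Ric}(\omega)=\beta\omega$. In each chart the equation reads
\begin{equation}\label{local}
\log\det A+\beta\phi=f_{\beta},
\end{equation}
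where $f_{\beta}$ is a smooth function of $\beta$ and the holomorphic co-ordinates. The next result is noted in \cite{Don}; we supply a proof.

\begin{prop}
Let $\phi$ define a $\cC^{2,\alpha,\beta}$ solution. Then in any adapted chart all the derivatives $\nabla_{y}^{k}\phi$ are locally in $\cC^{2,\alpha,\beta}$. Also $\phi\in\cC^{2,\gamma,\beta}$ for every admissible $\gamma$.
\end{prop}

We work near $p\in D$, with co-ordinates normalised as in the last proof. Adding a local potential for $\Omega$ to $\phi$ gives a function $\psi$ with $\omega=\dbd\psi$ and $\log\det A=f-\beta\psi$, where $f$ is smooth. Let $\tau_{h}$ be translation by $h$ in one of the $y_{i}$ and write $v^{h}=(\tau_{h}v-v)/h$. The coframe is invariant under $\tau_{h}$, so
$$ a_{h}\cdot\dbd\psi^{h}=(f-\beta\psi)^{h},\qquad a_{h}=\int_{0}^{1}\big((1-t)A+t\,\tau_{h}A\big)^{-1}dt. $$
For small $h$ the matrices $a_{h}$ are bounded in $C^{,\alpha,\beta}$, and uniformly close to $A(p)^{-1}$ near $p$. So after cutting off $a_{h}-A(p)^{-1}$ as before, Proposition 2 applies to these operators, with one fixed $\lambda$. By the last assertion of that Proposition, $\psi^{h}$ and $\nabla\psi^{h}$ are locally bounded in $C^{,\alpha,\beta}$. Hence so is $(a_{h}\cdot\dbd-\lambda^{2})(\chi\psi^{h})$, for a cut-off function $\chi$ of small support, and (\ref{res}) bounds $\chi\psi^{h}$ in $\cC^{2,\alpha,\beta}$. Letting $h\rightarrow 0$ proves the case $k=1$.

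Suppose that the assertion holds up to order $k\geq 1$, and let $v$ be a component of $\nabla_{y}^{k}\psi$. Differentiating the equation gives $A^{-1}\cdot\dbd v=F$, where $F$ is a polynomial in $v$, $\nabla_{y}^{k}f$, $A^{-1}$ and the $\nabla_{y}^{j}A$ with $j<k$. Thus $\nabla_{y}F$ and $\nabla_{y}A^{-1}$ are in $C^{,\alpha,\beta}$, and
$$ A^{-1}\cdot\dbd v^{h}=F^{h}-(A^{-1})^{h}\cdot\dbd\,\tau_{h}v $$
is bounded in $C^{,\alpha,\beta}$. The argument just given now applies to $v^{h}$ and completes the induction.

For the second statement, apply Proposition 1 to $\chi\psi$ and $\chi\nabla_{y}\psi$ on each slice. We see that near $p$ the functions $\nabla_{x}\psi$ and $\nabla_{x}\nabla_{y}\psi$ are uniformly $\gamma$-H\"older in $x$. By the first statement they are Lipschitz in $y$, while $\psi$, $\nabla_{y}\psi$ and $\nabla_{y}^{2}\psi$ are Lipschitz in all variables. This leaves only the coefficient $A_{00}$ of $i\epsilon\wedge\oep$. But $\det A=e^{f-\beta\psi}$ is a linear equation for $A_{00}$, whose coefficients are in $C^{,\gamma,\beta}$ and whose leading coefficient is a principal minor of $A$, bounded away from zero. So $A_{00}\in C^{,\gamma,\beta}$, as required.

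\subsection{Varying the cone angle}

We come to Theorem 2 of \cite{Don}. (When $n=1$ the hypothesis on vector fields is never satisfied, so nothing was lost by taking $n\geq 2$.)

\begin{thm}
Let $D$ be a smooth anticanonical divisor in a Fano manifold $X$, such that no nonzero holomorphic vector field on $X$ is tangent to $D$. Let $0<\beta_{0}<1$ and $0<\alpha<\min(1,\beta_{0}^{-1}-1)$. If equation {\rm(\ref{KE})} has a $\cC^{2,\alpha,\beta_{0}}$ solution for $\beta=\beta_{0}$, then it has a $\cC^{2,\alpha,\beta}$ solution for every $\beta$ sufficiently near $\beta_{0}$.
\end{thm}

Write $\omega=\Omega+\dbd\phi$ for the given solution. We need two more facts.

\begin{prop}
Put $\alpha_{1}=\alpha\beta_{0}/2$. For $\beta$ near $\beta_{0}$ there are functions $\phi_{\beta}$, bounded in $\cC^{2,\alpha_{1},\beta}$, such that $\phi_{\beta}\rightarrow\phi_{\beta_{0}}=\phi$ uniformly as $\beta\rightarrow\beta_{0}$ and $\omega_{\beta}=\Omega+\dbd\phi_{\beta}$ is a controlled family with exponent $\alpha_{1}$.
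\end{prop}

\begin{prop}
Let $u$ be a real solution of $\Delta_{\omega}u+\beta_{0}u=0$ on $X\setminus D$ with $|du|_{\omega}$ bounded. Then $u=0$.
\end{prop}

We first deduce the Theorem. By Proposition 4 it is enough to find a solution with any positive exponent, and we work with $\alpha_{2}=\alpha_{1}/2$. The error
$$ e_{\beta}=\log\frac{\omega_{\beta}^{n}}{e^{-\beta\phi_{\beta}}|s|^{2\beta-2}dV}=\log\det A_{\beta}+\beta\phi_{\beta}-f_{\beta} $$
is bounded in $C^{,\alpha_{1},\beta}$ and tends to zero uniformly. Since $[e]_{\alpha_{2}}^{2}\leq 2|e|_{0}[e]_{\alpha_{1}}$, its norm in $C^{,\alpha_{2},\beta}$ tends to zero.

Let $L_{\beta}=\Delta_{\omega_{\beta}}+\beta:\cC^{2,\alpha_{2},\beta}\rightarrow C^{,\alpha_{2},\beta}$, and write $\|\ \|$ for the norms on these two spaces. We claim that $\|u\|\leq K\|L_{\beta}u\|$ for a fixed $K$ and all $\beta$ near $\beta_{0}$. If not, there are $\beta_{i}\rightarrow\beta_{0}$ and $u_{i}$ with $\|u_{i}\|=1$ and $\|L_{\beta_{i}}u_{i}\|\rightarrow 0$. By Proposition 3 the $C^{,\alpha_{2},\beta_{i}}$ norms of the $u_{i}$ are bounded below. Their Lipschitz constants in the cone co-ordinates are bounded above, so by interpolation $|u_{i}|_{0}$ is bounded below. The $u_{i}$ are equicontinuous on $X$ and bounded in $C^{2,\alpha_{2}}$ on compact subsets of $X\setminus D$. So a subsequence converges uniformly to a nonzero solution of $L_{\beta_{0}}u=0$ with bounded gradient, contrary to Proposition 6. This proves the claim. As $L_{\beta}$ has index zero, it has an inverse of norm at most $K$.

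The function $\phi_{\beta}+u$ solves (\ref{KE}) if
$$ u=-L_{\beta}^{-1}\big(e_{\beta}+N_{\beta}(u)\big),\qquad N_{\beta}(u)=\log\frac{(\omega_{\beta}+\dbd u)^{n}}{\omega_{\beta}^{n}}-\Delta_{\omega_{\beta}}u. $$
In a chart $N_{\beta}(u)=\log\det(1+Z)-{\rm tr}\,Z$, where $Z$ is $A_{\beta}^{-1}$ times the matrix of $\dbd u$. This is a power series in $Z$ beginning with quadratic terms, and the H\"older norms are submultiplicative. So
$$ \|N_{\beta}(u)-N_{\beta}(v)\|\leq C(\|u\|+\|v\|)\,\|u-v\| $$
on a ball of fixed radius, uniformly in $\beta$. For $\beta$ near $\beta_{0}$ the contraction principle therefore gives a solution with $\|u\|\leq 2K\|e_{\beta}\|$. Since this is small, $\omega_{\beta}+\dbd u$ is a cone metric, and Theorem 2 follows.

\medskip

We now prove Proposition 5. Let $F$ be a smooth real function on $X$. In an adapted chart $F|s|^{2\beta}=Er^{2}$, where $r=|\zeta|^{\beta}$ and $E$ is smooth in $(\zeta,\sigma,\beta)$. We have
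\begin{equation}\label{model}
\begin{aligned}
\partial(Er^{2})&=rE\,\epsilon+r^{2}\partial E,\\
\dbd(Er^{2})&=E\,i\epsilon\wedge\oep+ir\,(\partial E\wedge\oep+\epsilon\wedge\db E)+r^{2}\,\dbd E.
\end{aligned}
\end{equation}
So $F|s|^{2\beta}$ is bounded in $\cC^{2,\alpha,\beta}$, and the coefficients of $\Omega+\dbd(F|s|^{2\beta})$ vary continuously with $\beta$ in the supremum norm.

On $D$, define $F$ to be the ratio of the coefficients of $i\epsilon\wedge\oep$ in $\omega$ and in $\dbd|s|^{2\beta_{0}}$. This is independent of the chart by (\ref{change}), and smooth by Proposition 4. Extend it smoothly to $X$ and put
$$ \xi=\phi-F|s|^{2\beta_{0}},\qquad \phi_{\beta}=\xi+F|s|^{2\beta}. $$
It remains to examine $\xi$, which does not depend on $\beta$, in the coframe for the angle $2\pi\beta$.

In the coframe for $\beta_{0}$, the function $\xi$ and the coefficients of $\partial\xi$ and $\dbd\xi$ are H\"older continuous in $(\zeta,\sigma)$ with exponent $\alpha\beta_{0}=2\alpha_{1}$, since the map $\zeta\mapsto x$ is $\beta_{0}$-H\"older. By the choice of $F$, the coefficient $g$ of any term involving $\epsilon$ or $\oep$ vanishes on $D$. Passing to the coframe for $\beta$ multiplies such a $g$ by $(\beta_{0}/\beta)^{j}|\zeta|^{\kappa}$, where $j$ is $1$ or $2$ and $\kappa=j(\beta_{0}-\beta)$. The other coefficients are unchanged.

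Suppose that $|\kappa|\leq\alpha_{1}$. The bound $|g|\leq C|\zeta|^{2\alpha_{1}}$ shows that $|\zeta|^{\kappa}g\rightarrow g$ uniformly as $\kappa\rightarrow 0$. It also shows that the values of $|\zeta|^{\kappa}g$ at $(\zeta,\sigma)$ and at a point at Euclidean distance $d\geq|\zeta|/2$ differ by at most $Cd^{\alpha_{1}}$. If $d<|\zeta|/2$ they differ by at most
$$ C\left(|\zeta|^{\kappa}d^{2\alpha_{1}}+|\zeta|^{2\alpha_{1}+\kappa-1}d\right)\leq Cd^{\alpha_{1}}. $$
Since $x\mapsto\zeta$ is Lipschitz, the new coefficients are bounded in $C^{,\alpha_{1},\beta}$, and those which vanished on $D$ still do. Thus $\phi_{\beta}$ is bounded in $\cC^{2,\alpha_{1},\beta}$ and $A_{\beta}\rightarrow A_{\beta_{0}}$ uniformly. In particular $A_{\beta}$ is uniformly positive for $\beta$ near $\beta_{0}$, and Proposition 5 is proved.

\medskip

Finally we prove Proposition 6. The function $u$ is smooth outside $D$. Let $Y$ be the $(1,0)$ part of its gradient. Since ${\rm Ric}(\omega)=\beta_{0}\omega$, commuting covariant derivatives gives
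$$ \omega^{k\bar{l}}\nabla_{k}\nabla_{\bar{l}}\nabla_{\bar{j}}u=\nabla_{\bar{j}}(\Delta_{\omega}u+\beta_{0}u)=0, $$
that is, $\db^{*}\db Y=0$. Fix a smooth function $\chi$ on $\bR$, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and put $\chi_{\nu}=\chi(\nu\log|s|^{2})$. In an adapted chart $|d\chi_{\nu}|_{\omega}\leq C\nu/r$, and on the support of $d\chi_{\nu}$ the function $\log r$ ranges over an interval of length $O(\nu^{-1})$. The volume form is comparable to $r\,dr\,d\theta\,dy$, so $\int|d\chi_{\nu}|^{2}\omega^{n}=O(\nu)$. Pair the equation $\db^{*}\db Y=0$ with $\chi_{\nu}^{2}Y$ and apply the Cauchy-Schwarz inequality. Since $|Y|_{\omega}$ is bounded, we get
$$ \int\chi_{\nu}^{2}\,|\db Y|^{2}\,\omega^{n}\leq 4\int|\db\chi_{\nu}|^{2}\,|Y|^{2}\,\omega^{n}=O(\nu). $$
Hence $Y$ is holomorphic on $X\setminus D$. The bound on $|Y|_{\omega}$ says that the $\partial/\partial\sigma_{a}$ components of $Y$ are bounded and that the $\partial/\partial\zeta$ component is $O(|\zeta|^{1-\beta_{0}})$. So $Y$ extends to a holomorphic vector field on $X$ tangent to $D$, and by hypothesis $Y=0$. Then $u$ is constant, and the equation forces $u=0$. This completes the proof of Theorem 2.

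\end{document}
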